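# Digital-analog quantum computing with a linear number of analog blocks

Claude

*Autonomous unpublished manuscript*

## Abstract

Digital-analog quantum computing (DAQC) builds algorithms from single-qubit rotations and analog blocks of a fixed interaction. The known general protocols for an all-to-all two-body Hamiltonian on $N$ qubits use order $N^2$ blocks per Trotter step. We show that a linear number is enough.

With any compatible Ising resource, every two-body Hamiltonian is exactly a positive combination of $3N$ locally rotated copies of the resource, and $3N-3$ copies can be necessary. With an arbitrary two-body resource and any $0<\delta\le1$, $O(N/\delta^2)$ blocks suffice while the total analog time stays within a factor $1+\delta\ln N$ of its minimum.

Finally, for the homogeneous Ising resource, we give Trotter-free circuits with $O(N)$ blocks for any Ising evolution and for the quantum Fourier transform.

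## 1 Introduction

In 2002, Dodd *et al.* showed that an entangling two-body Hamiltonian and local unitaries are universal [2]. Parra-Rodriguez *et al.* turned this fact into the DAQC paradigm [3]. On that basis, the thesis of Martín Fernández [1] develops the quantum Fourier transform (QFT), phase estimation, the Harrow–Hassidim–Lloyd (HHL) algorithm and the quantum approximate optimization algorithm (QAOA).

The toolkit behind these algorithms uses $N(N-1)/2$ analog blocks for an Ising target and $9N(N-1)$ per Trotter step for a general two-body target. The quadratic scaling is regarded there as optimal, because it matches the number of couplings.

Other general constructions share this scaling. Janzing, Wocjan and Beth obtained the bound $9N(N-1)/2+1$ from Carathéodory's theorem, together with linear lower bounds based on rank [4]. Garcia-de-Andoin *et al.* [6] and Baßler *et al.* [7] treat general resources with $O(N^2)$ blocks. Garcia de Andoin, Müller and Camacho allow arbitrary rotations and find closed formulas with $12N^2$ blocks for Ising resources [8].

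The total analog time has also been studied. Garcia de Andoin and Sanz bound it by the Euclidean norm of the coupling ratios, up to a factor $\sqrt3$ [9]. Most recently, Friese *et al.* gave an efficient approximation algorithm for it, with a number of pulses linear in the number of couplings [10].

Shorter protocols are known for special targets. With a homogeneous resource and signed times, unweighted Ising graphs need only $O(N)$ blocks [11, 12], and Moondra *et al.* use sparsification to compile weighted graphs approximately [13].

Counting couplings forces a quadratic number of blocks when the durations are the only continuous parameters. However, each layer of rotations carries order $N$ further parameters. We prove that they can be used, for every target, with exact couplings and positive times.

### 1.1 What you will find in this paper

Section 2 fixes the definitions. Sections 3 and 4 contain the two main results: the $3N$-block protocol, and protocols of linear length with nearly optimal time. In Section 5 we return to the algorithms of Ref. [1]. Two technical lemmas are proved in the appendices.

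| Task | Blocks in Ref. [1] | Blocks here |
|---|---|---|
| Two-body target, Ising resource, per Trotter step | $9N(N-1)$ | $3N$, optimal within 3 |
| Same target, any resource, time $O(\ln N)\,T_{\rm opt}$ | not treated | $O(N)$ |
| Exact Ising evolution, homogeneous resource | $N(N-1)/2$ | $2N$, up to relabeling |
| Exact QFT, homogeneous resource | $O(N^3)$ | $4(N-1)$ |

## 2 Digital-analog protocols. Formal definitions

We work in stepwise DAQC with $N\ge2$ qubits and no ancillas. The resource and the nonzero target are

$$H_S=\sum_{j<k}\sum_{\mu,\nu}J_{jk}^{\mu\nu}\sigma_\mu^{(j)}\sigma_\nu^{(k)},\qquad H_P=\sum_{j<k}\sum_{\mu,\nu}g_{jk}^{\mu\nu}\sigma_\mu^{(j)}\sigma_\nu^{(k)}.$$

We assume that they are *compatible*: the $3\times3$ matrix $g_{jk}$ vanishes whenever $J_{jk}$ does. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $C$ denotes absolute constants.

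**Definition (Protocol).** A protocol with $L$ blocks consists of times $t_l>0$ and products $V_l$ of single-qubit gates, for $l=1,\dots,L$. It simulates $H_P$ for a time $t_F$ if

$$t_FH_P=\sum_l t_l\,V_lH_SV_l^\dagger. \tag{2.1}$$

Its analog time is $T=\sum_lt_l$. We write $T_{\rm opt}$ for the least analog time among protocols of any length that satisfy (2.1).

Repeating the sequence $n_T$ times with durations $t_l/n_T$ gives $e^{-it_FH_P}$ with error at most $T^2\|H_S\|^2/(2n_T)$. This standard Trotter bound depends on $T$ and not on $L$.

The gate $V_l$ acts on the Bloch sphere of qubit $j$ as a rotation $R_{jl}\in SO(3)$. Thus (2.1) reads $\sum_lt_lR_{jl}J_{jk}R_{kl}^T=t_Fg_{jk}$.

**Definition (Pair moments).** The pair moments of a protocol are the $9\times9$ matrices

$$\Gamma_{jk}=\sum_lt_l\,\mathrm{vec}(R_{jl})\,\mathrm{vec}(R_{kl})^T,\qquad j\ne k. \tag{2.2}$$

They determine the right side of (2.1) for every two-body resource.

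For an Ising resource $H_S=\sum_{j<k}h_{jk}\sigma_z^{(j)}\sigma_z^{(k)}$, only the axes $n_{jl}=R_{jl}e_z$ matter, and these are arbitrary unit vectors. Condition (2.1) follows from

$$\sum_lt_l\,n_{jl}n_{kl}^T=B_{jk}:=t_F\,g_{jk}/h_{jk},\qquad j<k, \tag{2.3}$$

where $0/0=0$. The two conditions are equivalent if the resource is all-to-all (ATA), that is, if every $h_{jk}\neq0$.

Let $B$ be the symmetric $3N\times3N$ matrix with these blocks and with zero diagonal blocks. Its extreme eigenvalues are $\lambda_+>0$ and $-\lambda_-<0$.

## 3 Two-body Hamiltonians from $3N$ Ising blocks

In this section we determine the number of blocks needed with an Ising resource, up to an additive constant.

**Theorem 1.** *For every Ising resource and every compatible two-body target, there is a protocol with $3N$ blocks. For every ATA Ising resource, the open Heisenberg chain requires at least $3N-3$ blocks.*

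We construct a sequence whose couplings cancel, and show that small changes of its axes produce every small $B$. The rank computation is similar in spirit to that of the defect of a Fourier matrix [15].

### 3.1 Description of the protocol

The first family has $2N$ blocks, labeled $l=1,\dots,2N$, with axes

$$n_{jl}=(\cos\theta_{jl},\sin\theta_{jl},0),\qquad \theta_{jl}=\frac{\pi l}{N}\Big(j-\frac12\Big)+3^j .$$

The second family has $N$ blocks, labeled $m=1,\dots,N$, with axes

$$p^0_{jm}=(\cos\psi_{jm},0,\sin\psi_{jm}),\qquad \psi_{jm}=\frac{2\pi jm}{N}+c_j,$$

where $c_j=1$ for $j\le N/2$ and $c_j=\pi/2-1$ otherwise. We need two facts.

**(F1)** *The $2N$ vectors $(\cos\theta_{jl})_l$ and $(\sin\theta_{jl})_l$ are orthogonal, with squared norm $N$.* Indeed, $j+k-1$ is never a multiple of $2N$, and $j-k$ is one only if $j=k$.

**(F2)** *The $N$ vectors $(\cos\psi_{jm})_m$ are orthogonal, as are the $N$ vectors $(\sin\psi_{jm})_m$, and none of their entries vanishes.* For $j\ne k$, the sum over $m$ of $\cos(\psi_{jm}-\psi_{km})$ is zero. The sum of $\cos(\psi_{jm}+\psi_{km})$ is zero if $j+k\neq N$, and equals $N\cos(c_j+c_k)=0$ if $j+k=N$. No entry vanishes because $\pi$ is irrational.

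We give the blocks of the first family the duration $1/s$, and we replace $n_{jl}$ by the unit vector along $n_{jl}+s\,d_{jl}$, where $d_{jl}\perp n_{jl}$. The blocks of the second family have duration 1 and variable unit axes $p_{jm}$. Let $\Phi_s(d,p)$ be the resulting left side of (2.3).

By (F1), the term of order $1/s$ vanishes. Hence $\Phi_s$ extends smoothly through $s=0$, with

$$\Phi_0(d,p)_{jk}=\sum_l\big(d_{jl}n_{kl}^T+n_{jl}d_{kl}^T\big)+\sum_mp_{jm}p_{km}^T. \tag{3.1}$$

By (F2), at $p=p^0$ the last sum has only $zx$ and $xz$ entries. They are $q_{jk}=\sum_m\sin\psi_{jm}\cos\psi_{km}$ and $q_{kj}$. By (F1), the choice

$$d^0_{jl}=-\frac{e_z}{N}\sum_{k\ne j}q_{jk}\cos\theta_{kl}$$

cancels both, so $\Phi_0(d^0,p^0)=0$.

### 3.2 Independence of the coupling parameters

We now show that the derivative of $\Phi_0$ at $(d^0,p^0)$ is surjective. Let the $3\times3$ matrices $(\Lambda_{jk})_{j<k}$ be orthogonal to its range, and put $\Lambda_{kj}=\Lambda_{jk}^T$. By (3.1), for all $j,l,m$,

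$$\sum_{k\ne j}\Lambda_{jk}n_{kl}\in\mathbb R\,n_{jl},\qquad \sum_{k\ne j}\Lambda_{jk}p^0_{km}\in\mathbb R\,p^0_{jm}. \tag{3.2}$$

We deduce that $\Lambda=0$ in four steps.

1. The $z$ component of the first condition and (F1) give $\Lambda_{jk}^{zx}=\Lambda_{jk}^{zy}=0$ for all ordered pairs. By transposition, the $xz$ and $yz$ entries vanish too.

2. The $y$ component of the second condition is now $\sum_k\Lambda^{yx}_{jk}\cos\psi_{km}=0$. By (F2), all $yx$ entries vanish, and so do all $xy$ entries.

3. Fix $j$ and put $r_{k,\pm}=(\Lambda^{xx}_{jk}\pm\Lambda^{yy}_{jk})/2$. The component of the first condition along $(-\sin\theta_{jl},\cos\theta_{jl},0)$ is
$$\sum_{k\ne j}\sum_{a=\pm}r_{k,a}\sin(a\theta_{kl}-\theta_{jl})=0\quad\text{for all }l.$$
The frequencies $\nu_{k,a}=a(k-\tfrac12)-(j-\tfrac12)$ are distinct integers modulo $2N$. The Fourier coefficient at $\nu_{k,a}$ therefore gives
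$$r_{k,a}\,e^{i(a3^k-3^j)}=r_{k',a'}\,e^{-i(a'3^{k'}-3^j)},$$
where $k'\ne j$ and $\nu_{k',a'}\equiv-\nu_{k,a}$. The right side is zero if there is no such index.

   The coefficients $r$ are real. If $r_{k,a}\ne0$, the integer $a3^k+a'3^{k'}-2\cdot3^j$ must be a multiple of $\pi$, hence zero. For $k=k'$ this forces $k=j$. For $k\ne k'$, comparing powers of 3 forces $\min(k,k')=j$. Both are excluded, so all $xx$ and $yy$ entries vanish.

4. The second condition now reduces to $\cos\psi_{jm}\sum_k\Lambda^{zz}_{jk}\sin\psi_{km}=0$. By (F2), all $zz$ entries vanish.

By the implicit function theorem, for any $B$ the equation $\Phi_s(d,p)=\mu B$ has a solution when $s>0$ and $\mu>0$ are small enough. Dividing all durations by $\mu$ solves (2.3) with $3N$ blocks.

### 3.3 Optimality

We use a rank argument, following Ref. [4]. Stack the axes of block $l$ into $z_l\in\mathbb R^{3N}$. The matrix $\sum_lt_lz_lz_l^T$ has rank at most $L$. For an ATA resource, its off-diagonal blocks are the $B_{jk}$.

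For the Heisenberg chain, $B_{j,j+1}$ is invertible and $B_{jk}=0$ for $k>j+1$. The submatrix with block rows $1,\dots,N-1$ and block columns $2,\dots,N$ is then block triangular and invertible. Hence $L\ge3(N-1)$, which completes the proof of Theorem 1. ∎

## 4 Arbitrary resources at nearly optimal analog time

Theorem 1 does not bound the analog time, which governs both decoherence and the Trotter bound. Here we control it, and we also remove the restriction to Ising resources.

**Theorem 2.** *Let $0<\delta\le1$.*

*(a) For every two-body resource and every compatible target, there is a protocol with*

$$L\le CN/\delta^2,\qquad T\le(1+\delta\ln N)\,T_{\rm opt}.$$

*(b) For an Ising resource, put $\chi=\ln(2+\lambda_+/\lambda_-)$. There is a protocol with*

$$L\le CN,\qquad T\le C\lambda_-\chi\le2C\|B\|.$$

*(c) For an ATA Ising resource, $\ln N$ can be replaced by $\chi$ in (a).*

Thus $O(N\ln^2N)$ blocks always come within any fixed percentage of the optimal time. In case (c), $O(N)$ blocks do so whenever $\lambda_+/\lambda_-$ is bounded. This includes all targets on bipartite graphs, for which $\lambda_+=\lambda_-$.

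The linear order is optimal for every ATA resource. A protocol has $L(3N+1)$ parameters and a target has $9N(N-1)/2$, so almost every target needs $L\ge3N/2-2$.

### 4.1 Three tools

The first tool is the theorem of Batson, Spielman and Srivastava [14], in rescaled form.

**Sparsification theorem.** *Let $G=\sum_it_iz_iz_i^T$ have rank $r$, with $t_i\ge0$, and let $0<\delta<1$. There are weights $t_i'\ge0$, at most $\lceil16r/\delta^2\rceil$ of them nonzero, with $(1-\delta)G\preceq\sum_it_i'z_iz_i^T\preceq G$.*

Sparsification leaves a remainder, which we must realize exactly with $O(N)$ further blocks. The next two lemmas do this. They are proved in Appendices A and B.

**Lemma 1.** *Let $G\succeq0$ be an $n\times n$ matrix with $G_{ii}\le\rho$ and $\|G\|\le\sigma$, where $0<\rho\le\sigma$. Then $G=\sum_{i=1}^mv_iv_i^T$ with $m\le258n$ and*

$$\sum_i\|v_i\|_\infty^2\le1280\,\rho\ln(2\sigma/\rho).$$

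Logarithmic factors of this kind are familiar from Gram matrices of bounded functions [16] and from semidefinite rounding [17]. What we need is the dependence on $\sigma/\rho$ together with a linear number of terms.

Write $x(\theta)=(\cos\theta,\sin\theta)^T$.

**Lemma 2.** *For each $\kappa\in(0,1]$ there is a constant $C_\kappa$ with the following property. Let $A_{jl}$, for $j\le N$ and $l\le L$, be $9\times2$ matrices with $\|A_{jl}\|\le1$. Suppose that $L\ge C_\kappa N$ and*

$$\frac1L\sum_l\|A_{jl}^T\Lambda A_{kl}\|_F^2\ge\kappa\|\Lambda\|_F^2\quad\text{for all }j\ne k,\ \Lambda\in\mathbb R^{9\times9}. \tag{4.1}$$

*Then there are angles $\theta_{jl}$ such that the vectors $y_{jl}=A_{jl}x(\theta_{jl})$ satisfy $\sum_ly_{jl}y_{kl}^T=0$ for all $j\ne k$.*

### 4.2 Realizing prescribed pair moments

**Proposition 3.** *Let $G$ be as in Lemma 1, with $n=9N$. There is a protocol with $L\le CN$ and $T\le C\rho\ln(2\sigma/\rho)$ whose pair moments are the off-diagonal $9\times9$ blocks of $G$.*

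*Proof.* We first allow arbitrary $3\times3$ matrices $M_{jl}$ in place of the rotations in (2.2), with a common duration $\tau$. We call this a *list*.

**The initial list.** Take the vectors of Lemma 1, and put $\tau=144\sum_i\|v_i\|_\infty^2/N$ and $q_i=\lceil144\|v_i\|_\infty^2/\tau\rceil$. Use $q_i$ copies of $v_i/\sqrt{\tau q_i}$, read as $N$ matrices of size $3\times3$. Their entries are at most $1/12$ in modulus, so their norms are at most $1/4$.

This list has the required moments and at most $m+N$ terms. Add zero terms until its length is $C_1N$, for a large absolute constant $C_1$. Its total duration is $C_1N\tau=O(\rho\ln(2\sigma/\rho))$.

**A chain of ellipses.** Consider five sets of matrices:

$$\mathcal M_0=\{\|M\|\le\tfrac14\},\qquad \mathcal M_1=\{\operatorname{rank}M\le2,\ \|M\|\le\tfrac12\},$$

$$\mathcal M_2=\{\operatorname{rank}M\le1,\ \|M\|\le1\},\qquad \mathcal M_3=\{\operatorname{rank}M=1,\ \|M\|=1\},\qquad \mathcal M_4=SO(3).$$

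For $i\le3$, each $M\in\mathcal M_i$ is the center of a possibly degenerate ellipse $M+\sqrt2\,Ax(\theta)$ contained in $\mathcal M_{i+1}$, with $\|A\|\le1$. Here matrices are identified with vectors in $\mathbb R^9$.

To see this, note that all five sets are invariant under left and right rotations. We may therefore take $M$ diagonal.

- For $i=0,1$, use $M(I+P_\theta)$, where $P_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}\oplus0$. For $i=1$, first arrange that $M_{33}=0$. The upper block of $I+P_\theta$ has rank one and norm 2.
- For $i=2$, write $M=a\,e_ze_z^T$ and use $\big[a\,e_z+\sqrt{1-a^2}\,(\cos\theta\,e_x+\sin\theta\,e_y)\big]e_z^T$.
- For $i=3$, write $M=e_ze_z^T$ and use the rotation by $\theta$ about $z$.

**Moving one step along the chain.** Suppose that a list of length $L\ge C_1N$ has its entries in $\mathcal M_i$, and attach an ellipse to each entry. To obtain (4.1), we append terms taken from an orthogonal array, as in decoupling schemes [19].

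Fix one of the above ellipses from $\mathcal M_i$ to $\mathcal M_{i+1}$ along which all nine matrix entries vary. Any nonconstant ellipse has this property after generic left and right rotations. Form its 16 images under $M\mapsto SMS'$, where $S$ and $S'$ are diagonal rotations.

The nine entries transform by distinct nontrivial characters of this group. Hence the 16 centers average to zero. Also, the average of $AA^T$ is diagonal and at least $\kappa_0I$, for an absolute $\kappa_0>0$.

Label the 16 ellipses by the field $\mathbb F_{16}$. Choose pairwise linearly independent vectors $b_1,\dots,b_N\in\mathbb F_{16}^{\,w}$, which is possible with $16^w\le240N$. For every $u\in\mathbb F_{16}^{\,w}$, append a term in which qubit $j$ has the center and ellipse labeled $b_j\cdot u$. Repeat this array until between $L$ and $2L$ terms have been appended.

Over the array, the labels of any two qubits are independent and uniform. The pair moments are therefore unchanged. Moreover, the average of $\|A_{jl}^T\Lambda A_{kl}\|_F^2$ over the array is at least $\kappa_0^2\|\Lambda\|_F^2$. So the whole list satisfies (4.1) with $\kappa=\kappa_0^2/2$, and Lemma 2 applies when $C_1$ is large enough.

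Now replace each term by two terms of half the duration, with entries $M_{jl}+\sqrt2\,y_{jl}$ and $M_{jl}-\sqrt2\,y_{jl}$. This pairing, also used in Ref. [8], cancels the cross terms. The pair moments change by $2\tau\sum_ly_{jl}y_{kl}^T=0$.

The new list has entries in $\mathcal M_{i+1}$. Its length has grown by a factor of at most 6, and its total duration by a factor of at most 3. After four such steps it is a protocol. ∎

### 4.3 Proof of Theorem 2

**Part (a).** The pair moments

$$(\Gamma_{jk})_{a\mu,b\nu}=t_F\,g_{jk}^{ab}J_{jk}^{\mu\nu}/\|J_{jk}\|_F^2,$$

taken as zero when $J_{jk}=0$, solve (2.1). Adding a multiple of the identity makes the symmetric matrix with these blocks positive. By Proposition 3, a protocol exists. An optimal one then exists by Carathéodory's theorem and compactness.

Take a protocol with time $T_0=T_{\rm opt}$. Stack the rotations of block $l$ into $z_l\in\mathbb R^{9N}$, and put $G_0=\sum_lt_lz_lz_l^T$. Sparsify with a parameter $\delta'$. This gives a protocol with $O(N/\delta'^2)$ blocks whose matrix $G_1$ satisfies $0\preceq G_0-G_1\preceq\delta'G_0$. Since $|z_l|^2=3N$, taking traces shows that its time is at most $T_0$.

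The remainder $G_0-G_1$ satisfies Proposition 3 with $\rho=\delta'T_0$ and $\sigma=3N\delta'T_0$. It costs $CN$ further blocks and a time $C\delta'T_0\ln(6N)$. The two protocols together have exactly the original pair moments. Choosing $\delta'$ as a small constant multiple of $\delta$ proves (a).

**Part (b).** The matrix $B+\lambda_-I$ is positive, with $\rho=\lambda_-$ and $\sigma=\lambda_-+\lambda_+$. Place it on the coordinates of $\mathbb R^{9N}$ that describe the columns $R_je_z$, with zeros elsewhere, and apply Proposition 3. The bounds follow from $\ln(2+2x)\le2\ln(2+x)$ and $\ln(2+x)\le1+x$ for $x\ge0$.

**Part (c).** Repeat the proof of (a), stacking only the axes and embedding the remainder as in (b). Then $G_0-B$ is block diagonal, with blocks at most $T_0I$. Hence $\|G_0\|\le\lambda_++T_0$. Positivity of $G_0$ also gives the known bound $T_0\ge\lambda_-$ [5]. We may therefore take $\sigma/\rho\le1+\lambda_+/\lambda_-$ for the remainder. ∎

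The compression in part (a) does not use optimality. Any pulse sequence on $N$ qubits can be replaced by one with $O(N)$ blocks that gives the same sum (2.1) for every two-body resource, at a time overhead $O(\ln N)$.

## 5 Digital-analog algorithms without Trotter error

The previous results are exact at the level of Hamiltonians. For the homogeneous resource $H_S=g\sum_{j<k}\sigma_z^{(j)}\sigma_z^{(k)}$ of Ref. [1], with $g>0$, a saving of order at least $N$ also holds for exact unitaries. This section is elementary. It combines standard echo and fan-out identities for global gates [20].

Let $U(t)=e^{-itH_S}$. The gate $U(\pi/(2g))$ is a product of single-qubit gates, so a block of negative duration is locally equivalent to one of positive duration. Moreover,

$$\sigma_x^{(j)}\,U\Big(-\frac{\pi}{8g}\Big)\,\sigma_x^{(j)}\,U\Big(\frac{\pi}{8g}\Big)=\exp\Big(-\frac{i\pi}{4}\sigma_z^{(j)}\sum_{k\ne j}\sigma_z^{(k)}\Big).$$

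The right side is locally equivalent to the fan-out $F_j=\prod_{k\ne j}\mathrm{CNOT}_{j\to k}$, which thus costs two blocks. Any weighted star then costs four blocks:

$$\exp\Big(i\sum_{k\ne j}\alpha_k\sigma_z^{(j)}\sigma_z^{(k)}\Big)=F_j\Big(\prod_{k\ne j}e^{i\alpha_k\sigma_z^{(k)}}\Big)F_j. \tag{5.1}$$

### 5.1 Ising evolution and QAOA

Any Ising evolution, and so any weighted QAOA problem layer, is a product of $N-1$ stars. It costs $4(N-1)$ blocks by (5.1).

We can save about half of them. Apply $F_1,\dots,F_j$ in order to a basis state $|z\rangle$. By induction, wire 1 holds $z_j$, wire $i$ holds $z_{i-1}\oplus z_j$ for $2\le i\le j$, and wire $k>j$ holds $z_j\oplus z_k$. Rotations about $z$ at this stage supply all couplings $(j,k)$ with $k>j$.

After stage $N-1$, one more $F_1$ restores the bits, up to a cyclic shift of the first $N-1$ wires. The total is $2N$ blocks, and the relabeling is harmless because the resource is symmetric.

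A general circuit with $L$ blocks has at most $3N(L+1)+L$ parameters. Hence almost every Ising evolution needs $\Omega(N)$ blocks.

### 5.2 Quantum Fourier transform and phase estimation

The QFT circuit of Ref. [1] consists of single-qubit gates and $N-1$ weighted stars. There, each star is compiled with up to $N(N-1)/2$ blocks. By (5.1), the whole circuit needs only $4(N-1)$ blocks. The same count holds for the inverse QFT in phase estimation.

### 5.3 The ancilla quantum encoding of HHL

In Ref. [1], this subroutine is locally equivalent to a diagonal unitary on $n=n_R+1$ qubits and takes order $2^n$ blocks. The Gray-code construction of Sun *et al.* [21] reduces this to $O(2^n/n)$, since by (5.1) a fan-out onto any subset costs four blocks.

A diagonal unitary is a product of phases, one for each parity of the bits. It is enough to bring every parity onto some wire. Split off $w=\lfloor n/2\rfloor$ wires. Consecutive powers of a primitive element of $\mathbb F_{2^w}$ cover their nonzero parities with $\lceil(2^w-1)/w\rceil$ bases.

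Each basis is loaded and unloaded with $O(w^2)$ CNOT gates. In between, a Gray cycle of $2^{n-w}$ fan-outs adds every parity of the other bits to all $w$ wires at once. The remaining $2^{n-w}$ parities cost $O(n)$ CNOT gates each. The total is $O(2^n/n)$ blocks.

## 6 Conclusions and perspectives

Simulating a general two-body Hamiltonian with an ATA resource takes $\Theta(N)$ analog blocks per Trotter step. For Ising resources, the worst-case count lies between $3N-3$ and $3N$. For 50 qubits, this means 150 blocks, against 22 050 in Ref. [1] and about 11 000 from the quadratic bound of Ref. [4]. For every resource, a linear count is compatible with an analog time within a logarithmic factor of the optimum.

These results have limits:

- Theorem 1 has a small constant but no time bound. Theorem 2 bounds the time but has large constants. We do not analyze the classical cost of compiling either one.
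- Our Trotter estimate is the generic one. Longer protocols made of commuting groups of blocks can have a smaller actual error.
- The circuits of Section 5 use blocks of duration of order $1/g$, even for small target angles.
- We assume ideal stepwise control, and we make no claim about fidelities under noise.

Natural next steps are to decide whether the factor $\ln N$ in Theorem 2 can be removed, to bound the time of the $3N$-block protocol, and to treat banged DAQC.

## Appendix A: Proof of Lemma 1

### A.1 A bounded random vector

Put $K^2=64\rho\ln(2\sigma/\rho)$. Write $G=WW^T$, where $W$ has $r=\operatorname{rank}G$ columns and rows $w_i$.

**Claim.** *There is a finitely supported random vector $u\in\mathbb R^r$ with $\|Wu\|_\infty\le K$ and $I/2\preceq\mathbb E\,uu^T\preceq I$.*

Define an even convex function $\psi$ by letting $e^{-\psi(s)}$ equal 1 for $|s|\le K/2$, equal $\sin^2(\pi s/K)$ for $K/2\le|s|\le K$, and vanish otherwise. Let $u$ have density proportional to $e^{-V}$, where

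$$V(u)=\tfrac12|u|^2+\sum_i\psi(w_i\cdot u).$$

Then $\|Wu\|_\infty\le K$. The density is an even log-concave function times the standard Gaussian, so the Brascamp–Lieb variance inequality gives $\mathbb E\,uu^T\preceq I$.

For $w_i\ne0$, the variable $s=w_i\cdot u$ has density proportional to $e^{-\psi(s)}q(s)$, with $q(s)=e^{-s^2/(2|w_i|^2)}f(s)$. The function $f$ is even and, by Prékopa's theorem, log-concave. It is therefore nonincreasing in $|s|$, and $q(K/2)\le e^{-3K^2/(32\rho)}q(K/4)$.

We have $\psi''e^{-\psi}=2\pi^2/K^2$ for $K/2<|s|<K$, and $\psi''=0$ for $|s|<K/2$. Bounding the normalization from below by the integral over $|s|\le K/4$ gives

$$\mathbb E\,\psi''(w_i\cdot u)\le\frac{4\pi^2}{K^2}\,e^{-3K^2/(32\rho)}\le\frac1\sigma .$$

The density is compactly supported and has a Lipschitz gradient, so we may integrate by parts. For a unit vector $a$, this gives $\mathbb E[(a\cdot u)\,\partial_aV]=1$ and

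$$\mathbb E(\partial_aV)^2=\mathbb E\,\partial_a^2V\le1+|Wa|^2/\sigma\le2.$$

By Cauchy–Schwarz, $\mathbb E(a\cdot u)^2\ge1/2$. This is the Cramér–Rao argument. Carathéodory's theorem then gives a finitely supported law on the same set with the same second moments.

### A.2 Reducing the norm and the rank together

Call $\|v\|_\infty^2$ the cost of a term $vv^T$. One round has two parts.

*Reducing the norm.* Sparsify the vectors $(Wu,1)$, weighted by their probabilities, with $\delta=1/2$. At most $64(r+1)$ remain. The last coordinate shows that their weights sum to at most 1. The other coordinates give terms of total cost at most $K^2$, whose sum lies between $G/4$ and $G$. Subtract them from $G$.

*Reducing the rank.* While the remainder $\tilde W\tilde W^T$ has rank $r'>r/2$, apply the claim to it. Some $u$ has $|u|^2\ge r'/2$ and $\|\tilde Wu\|_\infty\le K$. Subtract $vv^T$, with $v=\tilde Wu/|u|$. The remainder stays positive and loses one unit of rank, at a cost of at most $4K^2/r$.

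A round thus uses at most $129r$ terms and costs at most $5K^2$. It leaves a positive remainder that is at most $3G/4$ and has rank at most $r/2$. In the next round we can multiply $\rho$, $\sigma$ and $K^2$ by $3/4$. Summing over the rounds gives at most $258n$ terms and a cost of at most $20K^2$. ∎

## Appendix B: Proof of Lemma 2

We start from random angles and correct them one qubit at a time. The correction uses truncation under an uncertainty principle, an idea of Lyubarskii and Vershynin [18]. A symmetry keeps the corrections of different qubits from accumulating.

### B.1 Notation

Put $c=\sqrt{\kappa/128}$ and $\varepsilon=c^2/4$. Choose $\beta\in(0,1)$ with $(9e/\beta)^\beta\le e^{\varepsilon^2/64}$, and put $\gamma=\varepsilon^2\sqrt\beta/4$.

We call an event *rare* if its probability is at most $e^{aN-bL}$, where $a,b>0$ depend only on $\kappa$. We call a set $S\subseteq\{1,\dots,L\}$ *small* if $|S|\le\beta L$. The matrix $W_S$ consists of the columns of $W$ in $S$. For $v\in\mathbb R^L$, write $|v|_L=|v|/\sqrt L$.

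For a vector $\theta$ of $L$ angles, let $Y_j(\theta)$ be the $9\times L$ matrix with columns $A_{jl}x(\theta_l)/\sqrt L$. Then

$$\|Y_j(\theta)\|_F\le1,\qquad\|Y_j(\theta)-Y_j(\tilde\theta)\|_F\le|\theta-\tilde\theta|_L.$$

Let all $\xi_{jl}$ be independent uniform angles, and let $X$ be the matrix obtained by stacking the $Y_j(\xi_j)$.

For a matrix $W$ with columns $w_l/\sqrt L$, define a linear map $Q_W$ on $(\mathbb R^L,|\cdot|_L)$ and its adjoint by

$$Q_Wv=\frac1L\sum_lv_l\,A_{jl}x'(\xi_{jl})\,w_l^T,\qquad (Q_W^*\Lambda)_l=x'(\xi_{jl})^TA_{jl}^T\Lambda w_l.$$

This map depends on $j$ and $\xi_j$, is linear in $W$, and satisfies $\|Q_W\|\le\|W\|$.

Finally, a uniform angle is a $\sqrt{2\pi}$-Lipschitz image of a standard Gaussian. By Gaussian concentration, every function $f(\xi_j)$ that is $\ell$-Lipschitz for the Euclidean distance on the torus satisfies

$$\mathbb E\,e^{f-\mathbb Ef}\le e^{\pi\ell^2}. \tag{B.1}$$

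### B.2 Correcting one qubit

Set $\theta_1=\xi_1$. Suppose that $\theta_1,\dots,\theta_{j-1}$ have been constructed from $\xi_1,\dots,\xi_{j-1}$, and that the matrices $Y_k(\theta_k)$ have mutually orthogonal row spaces. Stack them into $W$, so that $\|W\|\le1$.

We carry out step $j$ if

$$\|W_S\|\le\varepsilon\quad\text{for all small }S, \tag{B.2}$$

and if $\xi_j$ belongs to the set $\Omega$ defined by

$$|Q_W^*\Lambda|_L\ge c\|\Lambda\|_F\ \text{ for all }\Lambda,\qquad\|Y_j(\xi_j)W^T\|_F\le\gamma. \tag{B.3}$$

Otherwise the construction stops. In the rest of this subsection, write $\xi=\xi_j$ and $Q=Q_W$.

Let $\Pi$ be the nearest-point projection onto the unit disk. On the ball $\|\Lambda\|_F^2\le\beta/2$, define

$$\theta_l(\xi,\Lambda)=\xi_l+\varepsilon\,x'(\xi_l)^T\,\Pi(A_{jl}^T\Lambda w_l),\qquad \Psi(\Lambda)=\Lambda-\varepsilon^{-1}Y_j(\theta(\xi,\Lambda))\,W^T.$$

**The map $\Psi$ is a contraction.** Take two points of the ball with difference $\Delta$, and let $\theta,\tilde\theta$ be their angle vectors. Since $\sum_l|\Lambda w_l|^2\le\beta L/2$, the indices at which $\Pi$ alters its argument for either point form a small set $S$.

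Both $\Pi$ and $\mathrm{id}-\Pi$ are 1-Lipschitz. Hence $|\theta-\tilde\theta|_L\le\varepsilon\|\Delta\|_F$, and

$$\theta-\tilde\theta=\varepsilon(Q^*\Delta-e),\qquad |e|_L\le\|\Delta W_S\|_F\le\varepsilon\|\Delta\|_F.$$

Both $\theta_l$ and $\tilde\theta_l$ lie within $\varepsilon$ of $\xi_l$. Therefore $(Y_j(\theta)-Y_j(\tilde\theta))W^T$ differs from $Q(\theta-\tilde\theta)$ by at most $\varepsilon|\theta-\tilde\theta|_L\le\varepsilon^2\|\Delta\|_F$.

The spectrum of $QQ^*$ lies in $[4\varepsilon,1]$. So the two values of $\Psi$ differ by at most

$$\|(I-QQ^*)\Delta\|_F+2\varepsilon\|\Delta\|_F\le(1-2\varepsilon)\|\Delta\|_F.$$

Also $\|\Psi(0)\|_F\le\gamma/\varepsilon\le2\varepsilon\sqrt{\beta/2}$, so $\Psi$ preserves the ball. It has a unique fixed point $\Lambda(\xi)$, of norm at most $\gamma/(2\varepsilon^2)$. Setting $\theta_j=\theta(\xi,\Lambda(\xi))$ gives $Y_j(\theta_j)W^T=0$, as required.

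**Properties of the correction.** On $\Omega$, the matrix $E_j=Y_j(\theta_j)-Y_j(\xi)$ has three properties.

1. *It is small:* $\|E_j\|_F\le\varepsilon\|\Lambda(\xi)\|_F\le\varepsilon/8$.
2. *It is odd.* Adding $\pi$ to all angles preserves $\Omega$. By uniqueness, this changes the sign of $\Lambda(\xi)$, and hence of $E_j$.
3. *It is $(2/\varepsilon)$-Lipschitz for $|\cdot|_L$.* For fixed $\Lambda$, the map $\xi\mapsto\theta(\xi,\Lambda)$ is 2-Lipschitz. Thus $\Psi$ is $(2/\varepsilon)$-Lipschitz in $\xi$, and its fixed point is $\varepsilon^{-2}$-Lipschitz. The constant of $E_j$ is then at most $3+1/\varepsilon\le2/\varepsilon$.

### B.3 The corrections do not accumulate

Let $E$ stack the corrections of all steps that are carried out, with $E_1=0$. We show that $\|E\|>\varepsilon/2$ is rare.

Condition on $\xi_1,\dots,\xi_{j-1}$, and fix $u\in\mathbb R^9$ and $v\in\mathbb R^L$. By McShane's theorem, $u^TE_jv$ extends from $\Omega$ to the torus with the same Lipschitz constant. The odd part of this extension is again an extension, and it has mean zero. If $I_j$ is the indicator that step $j$ is carried out, (B.1) gives

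$$\mathbb E\big[I_j\,e^{u^TE_jv}\mid\xi_1,\dots,\xi_{j-1}\big]\le\exp\Big(\frac{4\pi|u|^2|v|^2}{\varepsilon^2L}\Big). \tag{B.4}$$

Fix a unit vector $(u_1,\dots,u_N)\in\mathbb R^{9N}$. Put $s_j=\sum_{k\le j}E_k^Tu_k$ and $\eta=\varepsilon/4$. By property 1,

$$|s_j|^2\le\frac{\eta^2}{4}+2\sum_{k\le j}u_k^TE_ks_{k-1}.$$

At the first $j$ with $|s_j|>\eta$, the last sum exceeds $\eta^2/4$, while all earlier $|s_k|$ are at most $\eta$.

Iterate (B.4) up to this stopping time, with $u=\alpha u_k$ and $v=s_{k-1}$. By Markov's inequality, such a $j$ occurs with probability at most

$$\exp\Big(-\frac{\alpha\eta^2}{4}+\frac{\pi\alpha^2}{4L}\Big).$$

For $\alpha=\eta^2L/(2\pi)$, this equals $e^{-\eta^4L/(16\pi)}$. A union bound over a $1/2$-net of size at most $5^{9N}$ shows that $\|E\|>2\eta$ is rare.

### B.4 The random starting point

We need three estimates.

**(i) Norms of $X$.** For unit vectors $u,v$, the number $u^TXv$ is a sum of independent centered terms whose squared bounds add up to at most $1/L$. Hoeffding's inequality gives $\Pr(u^TXv>t)\le e^{-Lt^2/2}$. Using $1/4$-nets,

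$$\Pr(\|X_S\|>2t)\le9^{9N+|S|}e^{-Lt^2/2}.$$

With all columns and $t=4$, the event $\|X\|>8$ is rare. There are at most $(e/\beta)^{\beta L}$ small sets. With $t=\varepsilon/4$ and our choice of $\beta$, it is also rare that $\|X_S\|>\varepsilon/2$ for some small $S$.

**(ii) A lower bound for $Q^*$.** Let $X_{<j}$ consist of the first $j-1$ row blocks of $X$. Fix $\Lambda=(\Lambda_1,\dots,\Lambda_{j-1})$ with $\|\Lambda\|_F=1$. The variables

$$Z_l=(Q_{X_{<j}}^*\Lambda)_l=\sum_{k<j}x'(\xi_{jl})^TA_{jl}^T\Lambda_kA_{kl}\,x(\xi_{kl})$$

are independent, and $\mathbb EZ_l^2=\frac14\sum_k\|A_{jl}^T\Lambda_kA_{kl}\|_F^2$. By (4.1), $\sum_l\mathbb EZ_l^2\ge\kappa L/4$.

Given $\xi_{jl}$, the summands are independent, symmetric and bounded by $\|\Lambda_k\|_F$. Hence $\mathbb EZ_l^4\le3$. Applying $e^{-y}\le1-y+y^2/2$ with $y=\kappa Z_l^2/24$ gives

$$\Pr\big(|Z|_L^2\le\kappa/8\big)\le e^{-\kappa^2L/384}.$$

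Note that $\sqrt{\kappa/8}=4c$. Take a $(c/4)$-net of size at most $(1+8/c)^{81N}$ and use $\|X\|\le8$. Outside a rare event,

$$|Q_{X_{<j}}^*\Lambda|_L\ge2c\|\Lambda\|_F\quad\text{for all }j\text{ and }\Lambda.$$

**(iii) The initial error.** Given the first $j-1$ steps, the function $\|Y_j(\xi_j)W^T\|_F$ is $L^{-1/2}$-Lipschitz for the Euclidean distance. Its second moment is at most $L^{-2}\sum_l|w_l|^2\le N/L$. If $N/L\le\gamma^2/4$, then (B.1) shows that it exceeds $\gamma$ with probability at most $e^{-\gamma^2L/(16\pi)}$. It is therefore rare that this happens for some $j$.

### B.5 End of the proof

If $L\ge C_\kappa N$ with $C_\kappa$ large enough, some choice of the $\xi_{jl}$ avoids all the rare events above. Fix such a choice, and suppose that the first $j-1$ steps have been carried out.

Then $W=X_{<j}+E_{<j}$, with $\|E_{<j}\|\le\varepsilon/2$. Estimate (i) gives (B.2). Estimate (ii) gives the first condition in (B.3), since $2c-\varepsilon/2\ge c$. Estimate (iii) gives the second.

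Thus step $j$ is carried out. By induction all $N$ steps are, and $Y_j(\theta_j)Y_k(\theta_k)^T=0$ for all $j\ne k$. ∎
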